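\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\odiam}{\overrightarrow{\mathrm{diam}}}

\title{A short proof that bridgeless graphs of diameter $4$\\ have oriented diameter at most $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $f(d)$ for the largest oriented diameter of a bridgeless graph of diameter $d$. The best known bounds for $d=4$ are $12\le f(4)\le16$. The upper bound is a recent theorem of Feng, Lei, Lian and Ren, whose proof combines ten orientation steps, a long analysis of shortest paths, and a theorem of Lin and You.

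We give a short, self-contained proof of $f(4)\le16$. The orientation is read off from a single rooted tree, which is built from the distances to two vertices. In the main case these form a pair at distance $4$ with as few midpoints as possible.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A connected graph is \emph{bridgeless} if each of its edges lies on a cycle. By Robbins' theorem \cite{R}, such a graph has a \emph{strong} orientation, that is, one with a dipath from every vertex to every other. In a strong orientation, $\partial(x,y)$ denotes the length of a shortest dipath from $x$ to $y$, and the largest value of $\partial$ is the \emph{diameter} of the orientation. The \emph{oriented diameter} $\odiam(G)$ is the least diameter of a strong orientation of $G$.

Let $f(d)$ be the maximum of $\odiam(G)$ over all bridgeless graphs $G$ of diameter $d$. Chv\'atal and Thomassen \cite{CT} showed that $\frac12d^2+d\le f(d)\le2d^2+2d$ for $d\ge2$, and Ai et al.\ \cite{A} recently proved that $f(d)\le\lceil d^2/2\rceil+d+18$. For small $d$ one needs other arguments. We have $f(2)=6$ \cite{CT} and $f(3)=9$ \cite{KLW,WC}. For $d=4$ the lower bound is $12$. The upper bound was lowered to $21$ by Babu, Benson, Rajendraprasad and Vaka \cite{BBRV}, to $18$ by Lin, Wang and You \cite{LWY}, and to $16$ by Feng, Lei, Lian and Ren \cite{FLLR}. We give a new proof of the last result.

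\begin{theorem}[Feng, Lei, Lian and Ren \cite{FLLR}]\label{thm:main}
$f(4)\le16$.
\end{theorem}

The proof in \cite{FLLR} sorts the vertices by their distances to the ends of an edge, refines this partition several times, and orients the graph in ten steps. The resulting bounds at single vertices do not quite give $16$, so the remaining pairs are treated by classifying the shortest paths between them. Graphs with an edge on no cycle of length at most $5$ are covered by a separate theorem of Lin and You \cite{LY}.

Our proof uses no earlier theorem and no analysis of pairs. Every vertex needs one edge by which to be reached from a root and a different edge by which to return. We try to take these edges from shortest paths to two fixed vertices $s$ and $t$. This fails only at a vertex from which all those paths start with the same edge. In the main case we choose $s$ and $t$ at distance $4$ with the fewest midpoints, and then two such failures cannot follow one another except next to the root. Isolated failures are cheap to repair.

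Several ingredients come from earlier work. The division into cases by the shortest cycles through edges is that of \cite{LY,LWY,FLLR}. Distances to the ends of an edge are used in all of \cite{KLW,WC,BBRV,LY,LWY,FLLR}. Distances to two far-apart vertices, with a shortest path between them directed backwards, are used in \cite{A}. Our functions $\mu$ and $\nu$ are simplified versions of those in \cite{FLLR}. Lemma~\ref{lem:tree} is a weighted form of the last stage of the radius construction in \cite{CT} and of the $R$--$S$ orientation \cite{KLW,WC}. Step~\ref{step:D} adapts the first stage of that construction; a red--blue coloring of a shortest-path tree also appears in \cite{A}. To our knowledge, the choice of $s,t$ and the switching rules in Steps~\ref{step:S} and~\ref{step:T} are new.

Section~\ref{sec:prelim} reduces the problem to finding a tree and outlines the construction. Sections~\ref{sec:long} and~\ref{sec:short} build the tree in the two cases.

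\section{Preliminary}\label{sec:prelim}

From now on, $G$ is a bridgeless graph of diameter $4$. Theorem~\ref{thm:main} follows at once from the next two statements.

\begin{theorem}\label{thm:long}
If some edge of $G$ lies on no cycle of length at most $5$, then $\odiam(G)\le16$.
\end{theorem}

\begin{theorem}\label{thm:short}
If every edge of $G$ lies on a cycle of length at most $5$, then $\odiam(G)\le16$.
\end{theorem}

Lin and You \cite{LY} obtain the stronger bound $13$ in Theorem~\ref{thm:long}. We prove the weaker bound directly, since this takes only about a page.

Let $T$ be a subtree of $G$ with root $r$. A walk in $G$ is \emph{admissible} if all its vertices belong to $T$ and it never steps from a vertex to the parent of that vertex. For $x\in V(T)$, let
\begin{align*}
\mu(x)&=\text{the depth of $x$ in $T$},\\
\nu(x)&=\text{the least length of an admissible walk from $x$ to $r$},
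\end{align*}
with $\nu(x)=\infty$ if there is no such walk. Attaching new vertices to $T$ does not change $\mu$ and does not increase $\nu$.

\begin{lemma}\label{lem:tree}
Let $T$ be a rooted subtree of $G$, and let $\alpha,\beta$ be integers such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $x\in V(T)$ has $\mu(x)\le\alpha$ and $\nu(x)\le\beta$, and at least one of these inequalities is strict;
\item every $x\notin V(T)$ has a neighbor $w(x)\in V(T)$ with $\mu(w(x))\le\alpha-2$ and $\nu(w(x))\le\beta-2$.
\end{enumerate}
Then $\odiam(G)\le\alpha+\beta$.
\end{lemma}

\begin{proof}
Suppose that $x\notin V(T)$. As $G$ is bridgeless, $x$ has a neighbor $y\ne w(x)$. By (i), one of the following applies.
\begin{itemize}
\item If $y\in V(T)$ and $\nu(y)<\beta$, attach $x$ to $w(x)$. Then $\mu(x)<\alpha$ and $\nu(x)\le\nu(y)+1\le\beta$.
\item If $y\in V(T)$ and $\mu(y)<\alpha$, attach $x$ to $y$. Then $\mu(x)\le\alpha$ and $\nu(x)\le\nu(w(x))+1<\beta$.
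\item If $y\notin V(T)$, attach $x$ to $w(x)$ and $y$ to $x$. The walk $x\,y\,w(y)$ is admissible, so $\mu(x)<\alpha$, $\nu(x)\le\beta$, $\mu(y)\le\alpha$ and $\nu(y)<\beta$.
\end{itemize}
Each operation preserves (i) and (ii), so we may assume that $T$ is spanning.

Orient $T$ away from $r$. Orient every other edge from the end with larger $\nu$ to the end with smaller $\nu$, breaking ties arbitrarily. A shortest admissible walk to $r$ lowers $\nu$ at each step and uses edges of $T$ only from parent to child, so it is a dipath. Hence $\partial(x,y)\le\nu(x)+\mu(y)\le\alpha+\beta$ for all $x,y$.
\end{proof}

\subsection{Additional notation}\label{sec:notation}

In each proof we fix a connected spanning subgraph $F$ of $G$ and two vertices $s,t$, and put
\[
p(x)=\dist_F(s,x),\qquad q(x)=\dist_F(t,x),\qquad \sigma(x)=p(x)+q(x)\ge\dist_F(s,t).
\]
A neighbor $y$ of $x$ in $F$ is a \emph{$p$-predecessor} of $x$ if $p(y)=p(x)-1$, and a \emph{$q$-predecessor} if $q(y)=q(x)-1$. A \emph{predecessor} is a neighbor of either kind.

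We also fix a vertex set $H$, the \emph{core}, such that every vertex outside $H$ has predecessors of both kinds. A vertex $x\notin H$ is \emph{tight} if it has only one predecessor, which we denote by $w(x)$, and \emph{loose} otherwise. Vertices of $H$ are neither tight nor loose. A tight vertex $x\notin\{s,t\}$ satisfies
\begin{equation}\label{eq:tight}
p(w(x))=p(x)-1,\qquad q(w(x))=q(x)-1,\qquad\text{and so}\qquad\sigma(x)\ge\dist_F(s,t)+2.
\end{equation}
For each loose vertex $x$ we can choose a $p$-predecessor $a(x)$ and a $q$-predecessor $b(x)$ with $a(x)\ne b(x)$. Given such a choice, let
\[
A=\{x\text{ tight}: x=a(y)\text{ for some loose }y\},\qquad
B=\{x\text{ tight}: x=b(y)\text{ for some loose }y\}.
\]

\subsection{Proof sketch}

A loose vertex $x$ takes $a(x)$ as its parent, so that the step from $x$ to $b(x)$ is admissible. Tight vertices outside $A\cup B$ are left to Lemma~\ref{lem:tree}.

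A vertex $x\in A\cup B$ can use the edge $xw(x)$ in only one direction. Either it takes $w(x)$ as its parent and returns to the root by a detour, or it is \emph{switched}. A switched vertex takes as its parent a loose vertex $y$ with $b(y)=x$, and returns through $w(x)$. In each case we choose a set $S\subseteq B$ of switched vertices for which the detours do not accumulate. We then apply Lemma~\ref{lem:tree}, with $(\alpha,\beta)=(8,8)$ in Section~\ref{sec:long} and $(\alpha,\beta)=(7,9)$ in Section~\ref{sec:short}.

\section{An edge on no short cycle}\label{sec:long}

Let $uv$ be an edge on no cycle of length at most $5$. Use the notation of Section~\ref{sec:notation} with $F=G-uv$, $s=u$, $t=v$ and $H=\{u,v\}$. Put $k=\dist_F(u,v)\ge5$.

\begin{lemma}\label{lem:sigma}
Let $x$ be a vertex of $G$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $\sigma(x)\le8$. If $k=5$, then $p(x),q(x)\le6$.
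\item If $y$ is a predecessor of $x$, then $\sigma(y)\le\sigma(x)$. If moreover $y$ is tight, then $k=5$, $\sigma(y)=7$ and $\sigma(x)=8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A shortest path in $G$ from $x$ to $\{u,v\}$ avoids the edge $uv$, so by symmetry we may assume that $p(x)\le4$. Put $i=4-p(x)$. On a shortest $uv$-path of $F$, take the vertex $z$ with $q(z)=i$ and $p(z)=k-i$. An $xz$-path through the edge $uv$ has length at least $p(x)+1+q(z)=5$ or at least
\[
q(x)+1+p(z)\ge(k-p(x))+1+(k-i)=2k-3\ge7,
\]
depending on the direction in which it crosses that edge. So a shortest $xz$-path of $G$ lies in $F$, and $q(x)\le4+i=8-p(x)$. The second assertion follows from $\sigma(x)\le8$ and $|p(x)-q(x)|\le k$.

(2) From $x$ to $y$, one of $p,q$ drops by $1$ and the other rises by at most $1$. If $\sigma(y)=\sigma(x)$, then $x$ is a predecessor of $y$ of exactly one kind, so $y$ is not tight. For tight $y$, \eqref{eq:tight} therefore gives $7\le k+2\le\sigma(y)<\sigma(x)\le8$.
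\end{proof}

Choose $a$ and $b$ on the loose vertices in any way allowed in Section~\ref{sec:notation}. Put $a(x)=b(x)=w(x)$ for tight $x$. Put $a(u)=v$, and let $b(u)$ be a $q$-predecessor of $u$; it is not tight and differs from $v$. Let $P_x$ and $Q_x$ be the paths from $x$ to $v$ obtained by iterating $a$ and $b$, respectively, until $v$ is reached. Then $P_x$ has length at most $p(x)+1$ and $Q_x$ has length $q(x)$.

Tight vertices have $\sigma\ge7$, and their predecessors have $\sigma\le6$. So, by Lemma~\ref{lem:sigma}(2), each of $P_x,Q_x$ contains at most one tight vertex, and none if $\sigma(x)\le6$. Also $\sigma=7$ on $A\cup B$, and $A\cup B=\emptyset$ if $k\ge6$.

\begin{step}\label{step:S}
Start with $S=\emptyset$ and go through $B$ in nondecreasing order of $q$. Add the current vertex $x$ to $S$ unless
\begin{equation}\label{eq:star}
\text{there is a loose $y$ such that $x$ lies on $P_y$ and every tight vertex of $Q_y$ is already in $S$.}
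\end{equation}
\end{step}

\begin{step}\label{step:Tlong}
Let $V(T)$ consist of $u$, $v$, the loose vertices and $A\cup B$, with root $v$. The parent of $x\in S$ is any loose $y$ with $b(y)=x$. The parent of every other $x\ne v$ is $a(x)$.
\end{step}

For $x\in V(T)$, all vertices of $P_x$ and $Q_x$ belong to $V(T)$.

\begin{proposition}\label{prop:long}
$T$ is a tree, and every $x\in V(T)$ satisfies $\mu(x)\le p(x)+2$ and $\nu(x)\le q(x)+2$.
\end{proposition}

\begin{proof}
Let $x\in S$ have parent $y$. Since $\sigma(y)=\sigma(x)+1$ and $q(y)=q(x)+1$, we have $p(y)=p(x)$. Suppose that some $x'\in S$ lies on $P_y$. Then $p(x')<p(x)$ and $\sigma(x')=\sigma(x)$, so $q(x')>q(x)$. Thus $x$ was already in $S$ when $x'$ was considered. As $x$ is the only tight vertex of $Q_y$, condition \eqref{eq:star} held for $x'$, a contradiction.

Hence the chain of parents from $y$ is $P_y$, and $\mu(x)\le p(y)+2=p(x)+2$. From any other vertex $z\in V(T)$, the chain of parents follows $P_z$ until it reaches $v$ or a vertex of $S$. So $T$ is a tree and $\mu(z)\le p(z)+2$.

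The step from $z$ to $b(z)$ is admissible whenever $z$ is loose, $z\in S$ or $z=u$. So $Q_z$ is admissible, and $\nu(z)\le q(z)$, if all tight vertices of $Q_z$ lie in $S$. This covers $u$, $v$ and the vertices of $S$. For $x\in B\setminus S$, take $y$ as in \eqref{eq:star}. Walking down the tree from $x$ to $y$ and then along $Q_y$ gives
\[
\nu(x)\le p(y)-p(x)+q(y)\le8-p(x)=q(x)+1.
\]
Following $Q_z$ as far as its tight vertex, if it has one, now gives $\nu(z)\le q(z)+1$ for every loose $z$. Finally, a vertex $x\in A\setminus B$ has a loose child $y$. Here $\sigma(y)=\sigma(x)+1$ and $p(y)=p(x)+1$, so $q(y)=q(x)$ and $\nu(x)\le\nu(y)+1\le q(x)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We apply Lemma~\ref{lem:tree} with $\alpha=\beta=8$. If $x\in V(T)\setminus\{v\}$ and neither $P_x$ nor $Q_x$ contains a tight vertex, then $q(x)\ge1$ gives
\begin{equation}\label{eq:clean}
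\mu(x)\le p(x)+1\le\sigma(x)\qquad\text{and}\qquad\nu(x)\le q(x)\le\sigma(x).
\end{equation}
If $k\ge6$, then \eqref{eq:clean} holds on all of $T$, so $\mu,\nu\le8$. If $k=5$, then $\mu,\nu\le8$ by Proposition~\ref{prop:long} and Lemma~\ref{lem:sigma}(1). In both cases $\mu+\nu\le\sigma+4<16$, so (i) holds. A vertex $x\notin V(T)$ is tight and has $\sigma(w(x))\le6$. Thus $w(x)\in V(T)$, and either $w(x)=v$ or \eqref{eq:clean} applies to $w(x)$. This proves (ii).
\end{proof}

\section{Every edge on a short cycle}\label{sec:short}

Assume now that every edge of $G$ lies on a cycle of length at most $5$. A \emph{midpoint} of two vertices at distance $4$ is a vertex at distance $2$ from both. Among all pairs at distance $4$, choose a pair $s,t$ with the fewest midpoints, and let $s\,s_1\,r\,t_1\,t$ be a shortest path between them. Take $F=G$, so that
\[
p(x)\le4,\qquad q(x)\le4,\qquad\sigma(x)\ge4\qquad\text{for all }x.
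\]
The root of our tree will be $r$.

\subsection{The core}

Let $N_i$ be the set of vertices at distance $i$ from $r$. For $y\in N_2$ choose a neighbor $\pi(y)\in N_1$, with $\pi(s)=s_1$ and $\pi(t)=t_1$. For $y\in N_1$ put $\pi(y)=y$. Distinct vertices $x,x'\in N_1$ are \emph{linked} if some edge $yy'$ of $G[N_1\cup N_2]$ has $\pi(y)=x$ and $\pi(y')=x'$.

Every $x\in N_1$ is linked to some vertex. Indeed, deleting $r$ from a cycle of length at most $5$ through $rx$ leaves a path in $G[N_1\cup N_2]$ from $x$ to another vertex of $N_1$, and $\pi$ changes along this path.

Let $I$ be a maximal subset of $N_1\setminus\{s_1\}$ that contains $t_1$ and has no two linked vertices. Color $y\in N_1\cup N_2$ \emph{blue} if $\pi(y)\in I$ and \emph{red} otherwise. Then $s,s_1$ are red, $t,t_1$ are blue, and every vertex of $N_1\setminus\{s_1\}$ is linked to a vertex of the other color.

\begin{step}\label{step:D}
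For every edge $yy'$ with $y$ red and $y'$ blue, form the dicycle
\[
r\to\pi(y)\to y\to y'\to\pi(y')\to r,
\]
omitting $\pi(y)$ if it equals $y$, and $\pi(y')$ if it equals $y'$. Let $D$ be the union of these dicycles. Start $T$ as a tree of shortest dipaths from $r$ in $D$.
\end{step}

No edge receives both directions, so every dipath of $D$ is admissible. Moreover, $N_1\setminus\{s_1\}\subseteq V(D)$ and $\nu(t_1)=1$.

\begin{proposition}\label{prop:D}
Every $x\in V(D)$ satisfies $\mu(x)\le p(x)+2$ and $\nu(x)\le\min\{4,\,q(x)+2\}$.
\end{proposition}

\begin{proof}
Since $x$ lies on a dicycle of length at most $5$ through $r$, we have $\mu(x),\nu(x)\le4$. So for the first bound we may assume that $p(x)\le1$. If $x$ is red, then $\mu(x)\le2$. If $x$ is blue, then it is adjacent to the red vertex $s$, so $s\to x$ is an arc of $D$ and $\mu(x)\le3=p(x)+2$. The bound $\nu(x)\le q(x)+2$ is proved in the same way, using the blue vertex $t$.
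\end{proof}

\begin{step}\label{step:X}
If $s_1\in V(D)$, put $X=\emptyset$. Otherwise $s_1$ is linked, through an edge $yy'$, to some $c\in N_1\cap V(D)$. Follow the path $s_1\,y\,y'\,c$, with repeated vertices omitted, up to its first vertex $z$ such that $z\in V(D)$ or $q(z)\le2$. Let $x_1=s_1,\ldots,x_m$ be the vertices before $z$, where $1\le m\le3$. Attach the path $r\,x_1\cdots x_m$ to $T$, and put $X=\{x_1,\ldots,x_m\}$.
\end{step}

The core is $H=V(D)\cup X$. It contains $N_1$, and $\mu(s_1)=1$. On $X$ we have
\begin{equation}\label{eq:X}
\mu(x_i)=i,\qquad p(x_i)\le i,\qquad q(x_i)\ge3.
\end{equation}
If $m=3$, then $\pi(x_3)=c\ne s_1$, so $x_3\ne s$. Together with Proposition~\ref{prop:D}, this shows that
\begin{equation}\label{eq:muH}
\mu(x)\le p(x)+2\qquad\text{for all }x\in H.
\end{equation}

\subsection{Extending the tree}

We make the convention that $s_1$ is the only $p$-predecessor of $s$, and that $t_1$ is the only $q$-predecessor of $t$. Every vertex then has predecessors of both kinds, and the vertices outside $H$ are tight or loose as in Section~\ref{sec:notation}. By \eqref{eq:tight}, a tight vertex other than $s,t$ has $\sigma\ge6$. The next lemma is the reason for our choice of $s$ and $t$.

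\begin{lemma}\label{lem:key}
If $x$ is tight, then $w(x)$ is not tight, and $p(w(x)),q(w(x))\le3$.
\end{lemma}

\begin{proof}
Put $w=w(x)$. If $x\in\{s,t\}$, then $w\in\{s_1,t_1\}\subseteq H$ and the claim is clear. Otherwise $p(w),q(w)\le3$ by \eqref{eq:tight}, and in particular $w\notin\{s,t\}$.

Suppose that $w$ is tight, and let $w'$ be its predecessor. Since $\sigma(w)\ge6$, the values of $(p,q)$ at $x,w,w'$ are $(4,4),(3,3),(2,2)$. Every shortest path from $x$ to $s$ begins with $x\,w\,w'$, so $x$ and $s$ are at distance $4$ and have only one midpoint. By our choice, $s$ and $t$ also have only one midpoint. Both $w'$ and $r$ are midpoints of $s$ and $t$, so $w'=r$. But then $w\in N_1\subseteq H$, a contradiction.
\end{proof}

\begin{step}\label{step:T}
Choose $a$ and $b$ on the loose vertices so that $|A|$ is minimum, and put $S=B\setminus A$. Add the loose vertices and the vertices of $A\cup S$ to $T$ as follows. The parent of a loose vertex $x$ is $a(x)$. The parent of $x\in A$ is $w(x)$. The parent of $x\in S$ is any loose $y$ with $b(y)=x$; for such $x$ we also put $b(x)=w(x)$.
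\end{step}

A vertex of $A$ has $p\le3$, so either it is $s$ or it has $\sigma\ge6$. Hence
\begin{equation}\label{eq:A}
\text{every $x\in A$ has $q(x)=4$ or $p(x)=q(x)=3$.}
\end{equation}

\begin{proposition}\label{prop:mu}
$T$ is a tree. We have $\mu(x)\le p(x)+2\le6$ for $x\in V(T)\setminus S$, and $\mu(x)\le7$ for $x\in S$.
\end{proposition}

\begin{proof}
Let $x$ be loose or in $A$. Its parent is a $p$-predecessor, which lies in $V(T)\setminus S$ by the definition of $A$ or by Lemma~\ref{lem:key}. If $x=s$, the parent is $s_1$ and $\mu(x)=2$. Otherwise the parent has a smaller value of $p$. By \eqref{eq:muH} and induction on $p(x)$, the chain of parents from $x$ reaches $r$ in at most $p(x)+2$ steps. Each vertex of $S$ has a loose parent, which gives the last assertion.
\end{proof}

\subsection{Proof of the diameter bound}

Let $x$ be loose or in $S$. Then $b(x)\in V(T)$, by the definition of $B$ or by Lemma~\ref{lem:key}. Also, $b(x)$ is not the parent of $x$. For loose $x$ this is the condition $a(x)\ne b(x)$. For $x\in S$, the parent is loose and has a larger value of $q$ than $x$, whereas $b(x)$ is $t_1$ or has a smaller value of $q$. Thus
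\begin{equation}\label{eq:b}
\nu(x)\le\nu(b(x))+1\qquad\text{whenever $x$ is loose or $x\in S$.}
\end{equation}

\begin{proposition}\label{prop:nu}
Let $x\in V(T)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $q(x)\le3$ and $x\notin A\cup X$, then $\nu(x)\le q(x)+2$.
\item If $x=x_i\in X$, then $\nu(x)\le8-i$.
\item If $q(x)\le3$, then $\nu(x)\le7$.
\item If $x\notin A$, then $\nu(x)\le8$. If $x\in A$, then $\nu(x)\le9$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use induction on $q(x)$. Proposition~\ref{prop:D} covers $V(D)$, so let $x$ be loose or in $S$. If $x=t$, then $\nu(x)\le\nu(t_1)+1=2$ by \eqref{eq:b}. Otherwise $q(b(x))=q(x)-1\le2$. Then $b(x)\notin A\cup X$ by \eqref{eq:X} and \eqref{eq:A}, and \eqref{eq:b} completes the induction.

(2) Let $z$ be as in Step~\ref{step:X}. If $z\notin V(D)$, then $z\ne c$, so $m\le2$, $p(z)\le3$ and $q(z)=2$. In that case $z\notin\{s,t\}$ and $\sigma(z)\le5$, so $z$ is loose. Hence $\nu(z)\le4$, by Proposition~\ref{prop:D} or by (1). The walk $x_i\cdots x_m\,z$ is admissible and has length at most $4-i$.

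(3) By (1), (2) and \eqref{eq:A}, we may assume that $x\in A$ and $p(x)=q(x)=3$. Every loose $y$ with $a(y)=x$ has $p(y)=4$, so $p(b(y))\ge3$ and $q(b(y))\le3$.

Suppose that $b(y)\in A$ for every such $y$. Then $p(b(y))=q(b(y))=3$ by \eqref{eq:A}, and so $q(y)=4$. Thus each of $x$ and $b(y)$ is both a $p$-predecessor and a $q$-predecessor of $y$. Exchanging $a(y)$ and $b(y)$ for all these $y$ removes $x$ from $A$ and adds nothing to $A$. This contradicts the minimality of $|A|$.

So $x$ has a loose child $y$ with $b(y)\notin A$. If $b(y)\in X$, then $b(y)=x_3$, by \eqref{eq:X} and $p(b(y))\ge3$. Hence $\nu(b(y))\le5$ by (1) or (2). The walk $x\,y\,b(y)$ is admissible, so $\nu(x)\le7$.

(4) On $H$ we have $\nu\le7$ by Proposition~\ref{prop:D} and (2). If $x$ is loose or in $S$, then $q(b(x))\le3$, so $\nu(x)\le8$ by (3) and \eqref{eq:b}. A vertex of $A$ has a loose child, and so has $\nu\le9$.
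\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We apply Lemma~\ref{lem:tree} with $\alpha=7$ and $\beta=9$. By Propositions~\ref{prop:mu} and~\ref{prop:nu}(4), we have $\mu\le7$ with equality only on $S$, and $\nu\le9$ with equality only on $A$. These two sets are disjoint, so (i) holds.

A vertex $x\notin V(T)$ is tight. By Lemma~\ref{lem:key}, its neighbor $w(x)$ lies in $V(T)\setminus S$ and has $p(w(x)),q(w(x))\le3$. So $\mu(w(x))\le5$ by Proposition~\ref{prop:mu}, and $\nu(w(x))\le7$ by Proposition~\ref{prop:nu}(3). This proves (ii), and hence $\odiam(G)\le16$.
\end{proof}

\section{Conclusion}

The proof gives slightly more than $f(4)\le16$. Every bridgeless graph of diameter $4$ has an orientation and a vertex $r$ such that $\partial(x,r)+\partial(r,y)\le16$ for all vertices $x,y$. In this form the constant is best possible, as the cycle of length $9$ shows. A smaller bound on $f(4)$ must therefore use dipaths that avoid the root, at least for some graphs. In view of the bound $13$ of Lin and You \cite{LY}, the case to improve is that of Theorem~\ref{thm:short}.

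\end{document}
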